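# The Bandwidth Limit of the Negative Index of Refraction in Multiferroics

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the largest bandwidth over which a passive multiferroic can have a negative index of refraction. The number of backward waves along an axis, integrated over the logarithm of frequency, is bounded by the static permeability alone. The bound holds for any number of resonances and for arbitrary loss, anisotropy, gyrotropy, chirality and magnetoelectric coupling. For a static permeability $\mu_s$, the ratio of the band edges is at most $\mu_s^{1/2}$ in an ordinary isotropic medium, $\mu_s$ in any reciprocal or centrosymmetric medium, and $\mu_s^2$ in general. Model media attain all three limits. The proof rests on a sum rule for the phase of the wave impedance matrix.

## Introduction

A negative index material (NIM) carries backward waves, whose phase advances against the flow of power. Ward, Statz, Webb and Nelson proposed that a multiferroic crystal could be an intrinsic far infrared NIM if its bands of negative permittivity and negative permeability overlap, and they simulated one hypothetical example [1]. Overlap has since proved unnecessary. Magnetoelectric coupling can produce backward waves while both parameters are positive [2], it can widen the band [3], and electromagnons have been suggested as a natural source of such coupling [4]. This raises the question of whether strong polar modes, suitably coupled to the spins, can make up for the weak magnetism of a crystal.

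Causality is known to restrict a NIM [5,6]. The closest results to ours are the bandwidth bounds of Gustafsson and Sjöberg [7] and of Cassier and Milton [8], whose use of Herglotz functions we follow; see [9] for a recent review. Those bounds constrain scalar response functions, and in a magnetoelectric crystal the sign of the permeability no longer decides whether a wave is backward. Sum rules and Lyddane–Sachs–Teller (LST) relations are also known for magnetoelectric and magnetic media [10–12], but they do not count backward waves. Below we bound that count in a general medium and show that the bound is optimal. To our knowledge, no limit independent of the electric response was previously known in this generality.

## Results and Discussion

In an ordinary medium the index $n$ and the impedance $Z$ satisfy $nZ=\mu$. Passivity confines the phase of $Z$ to $[-\pi/2,\pi/2]$, so a negative index must be paid for by a phase lag in $\mu$, and causality fixes the total lag available. We will show that a matrix version of the product $nZ$ keeps this role when $\mu$ itself loses it.

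**The medium.** We take $\varepsilon_0=\mu_0=c=1$ and time dependence $e^{-i\omega t}$. For matrices, $\mathrm{Re}\,A=(A+A^\dagger)/2$ and $\mathrm{Im}\,A=(A-A^\dagger)/2i$. The constitutive law is

$$\begin{pmatrix}\mathbf D\\ \mathbf B\end{pmatrix}=C(\omega)\begin{pmatrix}\mathbf E\\ \mathbf H\end{pmatrix},\qquad C=\begin{pmatrix}\varepsilon&\xi\\ \zeta&\mu\end{pmatrix}.$$

We make two assumptions.

1. The medium is causal and passive. For $\mathrm{Im}\,\omega>0$, $C$ is analytic, $C(-\bar\omega)=\overline{C(\omega)}$, and $\mathrm{Im}(\omega C)>0$.
2. Its static and instantaneous responses are finite. The matrix $C(iy)$ tends to $C_s$ as $y\to0$ and to $C_\infty=\mathrm{diag}(\varepsilon_\infty,\mu_\infty)$ as $y\to\infty$, and both limits are real, symmetric and positive definite.

The static matrix $C_s$ has diagonal blocks $\varepsilon_s,\mu_s$ and may include a magnetoelectric effect. Values at real $\omega$ are limits from above, which exist almost everywhere.

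Choose any axis as $z$. A plane wave $e^{i\omega(nz-t)}$ has $D_z=B_z=0$, which eliminates $E_z$ and $H_z$. Put $e=(E_x,E_y)$, $h=(H_y,-H_x)$ and $x=(e,h)$. Maxwell's equations become

$$Mx=nJx,\qquad J=\begin{pmatrix}0&I\\ I&0\end{pmatrix},\tag{1}$$

where the $4\times4$ matrix $M$ is the Schur complement of the longitudinal block of $C$, written in these coordinates. The form $x^\dagger Mx$ is the form of $C$ on fields with $D_z=B_z=0$, so $M$ inherits both assumptions. The power flow is $S_z=x^\dagger Jx/4$. Equation (1) has four roots $n_j$, corresponding to two polarizations in each direction.

**Counting backward waves.** For $\mathrm{Im}\,M\ge0$ and real $t$ other than a root, let $\pi\Theta(t)$ be the sum of the arguments of the eigenvalues of $M-tJ$, each taken in $[0,\pi]$. Define $N(M)$ as the total decrease of $\Theta$ as $t$ moves outward from $0$ along both half-axes.

This is a supremum of finite sums of differences of $\Theta$, each continuous in $M$. Hence $N$ is lower semicontinuous. It is unchanged when $M$ is multiplied by a positive number. We write $N(\omega)=N(M(\omega))$.

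In a transparency window, $N$ is the number of backward waves. There $M$ is Hermitian and $\Theta$ counts the negative eigenvalues of $M-tJ$. At a real root an eigenvalue crosses zero with slope $-x^\dagger Jx/x^\dagger x$, so $\Theta$ steps down in the outward direction exactly when $nS_z<0$. Degenerate waves cannot cancel, except at isolated frequencies. Indeed, differentiating (1) gives $x^\dagger(\omega M)'x=(\omega n)'\,x^\dagger Jx$. The left side is a positive energy density [13], so waves on the same branch carry power the same way.

With loss, each wave is spread into a Lorentzian in wave number. If no root is real, put

$$\rho_\pm(t)=\frac1\pi\sum_{\pm\mathrm{Im}\,n_j>0}\frac{|\mathrm{Im}\,n_j|}{|t-n_j|^2}.$$

Since $\det(M-tJ)\propto\prod_j(t-n_j)$, we have $\Theta'=\rho_+-\rho_-$, and therefore

$$N=\int_{-\infty}^0(\rho_+-\rho_-)_+\,dt+\int_0^\infty(\rho_--\rho_+)_+\,dt,\tag{2}$$

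where $(\cdot)_+$ denotes the positive part. Thus $N$ is the net weight of backward waves. The conjugate roots of a lossless evanescent pair, which carry no power, cancel.

Two lower bounds connect $N$ with measured indices. Dropping the positive parts in (2) gives

$$N\ge\frac2\pi\sum_j\arctan F_j,\tag{3}$$

where $F_j=-\mathrm{Re}\,n_j/\mathrm{Im}\,n_j$ is the usual figure of merit.

A single weakly damped wave also suffices. Let $n=-\nu+i\kappa$ with $\nu,\kappa>0$, and suppose the two counter-propagating roots lie at distance at least $R$ from $-\nu$, where $R\le\nu$. Consider the interval $|t+\nu|\le w$ with $w\le R$. On it the wave has weight at least $1-2\kappa/\pi w$, and each opposing wave has weight at most $2w/\pi R$. Taking $w=\sqrt{\kappa R/2}$ gives

$$N\ge1-\frac4\pi\sqrt{2\kappa/R}.\tag{4}$$

If this $w$ exceeds $R$, the right side is negative and (4) is trivial.

**The bandwidth limit.** For a $3\times3$ tensor $T$ let $\Delta(T)=\det T/T_{zz}$, and put

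$$\Lambda_m=\ln\frac{\Delta(\mu_s)}{\Delta(\mu_\infty)},\qquad \Lambda_e=\ln\frac{\Delta(\varepsilon_s)}{\Delta(\varepsilon_\infty)}.$$

**Theorem.** *Every medium satisfying assumptions 1 and 2 obeys*

$$\int_0^\infty N(\omega)\,\frac{d\omega}{\omega}\le\min(\Lambda_e,\Lambda_m).\tag{5}$$

*Conversely, let $N_0$ be any step function with values in $\{0,1,2,3,4\}$, supported on finitely many bounded bands away from $\omega=0$. Some lossless medium has $N=N_0$ almost everywhere, with equality in (5).*

If $\mu_\infty=I$ and $\mu_s=I+\chi$, then $\Delta(\mu_s)\le\mu_{s,xx}\mu_{s,yy}$. The right side of (5) is then at most $\chi_{xx}+\chi_{yy}$, which a magnetometer can measure.

**The impedance matrices.** Let $A$ be any $4\times4$ matrix with $\mathrm{Im}\,A>0$, and define its roots, $\rho_\pm$, $\Theta$ and $N$ as for $M$. If $Ax=nJx$, then $x^\dagger(\mathrm{Im}\,A)x=(\mathrm{Im}\,n)\,x^\dagger Jx$, so no root is real.

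Let $V_\pm$ be the spectral subspaces of $JA$ for the upper and lower half-planes. Along $x(z)=e^{izJA}x$,

$$\frac{d}{dz}\,x^\dagger Jx=-2x^\dagger(\mathrm{Im}\,A)x<0 .$$

Solutions in $V_\pm$ decay as $z\to\pm\infty$, so $J$ is positive definite on $V_+$ and negative definite on $V_-$. Both spaces therefore have dimension two. They are graphs

$$e=\pm Z_\pm h,\qquad \mathrm{Re}\,Z_\pm>0,$$

and the impedance matrices $Z_\pm$ depend analytically on $A$.

Let $\log\det$ denote the sum of the principal logarithms of the eigenvalues, and define the analytic functions

$$\Phi_{m,e}(A)=\log\det A\pm(\log\det Z_++\log\det Z_-),$$

with the upper sign for $\Phi_m$. In an ordinary isotropic medium $\Phi_m=4\log nZ=4\log\mu$.

The main step is to bound the total impedance phase, $\psi=\mathrm{Im}(\log\det Z_++\log\det Z_-)$, by the overlap of the oppositely directed waves.

**Lemma 1.** *If $\mathrm{Im}\,A>0$, then $|\psi|\le\pi u$, where $u=\int_{-\infty}^{\infty}\min(\rho_+,\rho_-)\,dt$.*

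*Proof.* Both sides are continuous in $A$, so we may assume that the four roots are distinct. Consider the family

$$A(w)=\mathrm{Re}\,A+w\,\mathrm{Im}\,A,\qquad \mathrm{Im}\,w>0,$$

for which $A(i)=A$. The function $\psi(w)$ is bounded and harmonic. For each $t$,

$$\rho_\pm=\pm\pi^{-1}\,\mathrm{Im}\,\mathrm{tr}\big[(t-JA(w))^{-1}|_{V_\pm}\big]$$

is harmonic in $w$. A minimum of harmonic functions is superharmonic, so $u(w)$ is superharmonic, and $0\le u\le2$. We compare $\psi$ and $u$ on the real axis, where $A(w)$ is Hermitian.

The discriminant of the roots is a nonzero polynomial in $w$. Near any real $w_0$ where it does not vanish, the roots and eigenvectors continue analytically. The determinants formed from the $e$ parts and from the $h$ parts of the two eigenvectors spanning $V_\pm$ are nonzero above the axis, so their zeros are isolated. Hence, outside a countable set of real $w_0$, the limiting roots are distinct and $Z_\pm$ have finite, invertible limits.

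Fix such a $w_0$ and let $r$ be the number of nonreal conjugate pairs of roots there. Each pair has one member in $V_+$ and one in $V_-$, and their Lorentzians coincide. Fatou's lemma gives $\liminf_{w\to w_0}u\ge r$.

Because $A(w_0)$ is Hermitian, its eigenvectors satisfy $(n_k-\bar n_j)\,x_j^\dagger Jx_k=0$. The roots are distinct, so $J$ pairs an eigenvector in $V_+$ with one in $V_-$ only when their roots form one of the $r$ conjugate pairs. For $x=(Z_+h,h)$ and $x'=(-Z_-h',h')$ this pairing is

$$x^\dagger Jx'=h^\dagger(Z_+^\dagger-Z_-)h'.$$

It follows that $Z_--Z_+^\dagger$ has rank at most $r$.

For $\eta>0$ and $0\le s\le1$, the matrix $\eta I+Z_+^\dagger+s(Z_--Z_+^\dagger)$ has positive real part. Its determinant is a polynomial in $s$ of degree at most $r$, with no zero on $[0,1]$. Each linear factor changes its argument by less than $\pi$ on this interval. Letting $\eta\to0$ gives

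$$|\psi(w_0)|=|\mathrm{Im}\log\det Z_--\mathrm{Im}\log\det Z_+^\dagger|\le\pi r .$$

The functions $\pi u\pm\psi$ are thus bounded and superharmonic on the half-plane, with nonnegative lower limits at all but countably many boundary points. By the extended minimum principle [14], such functions are nonnegative throughout. Setting $w=i$ proves the lemma. ∎

Since $\Theta(\pm\infty)=2$ and each of $\rho_\pm$ has total weight two,

$$\Theta(0)=\int_{-\infty}^0\rho_+\,dt+\int_0^\infty\rho_-\,dt .$$

Equation (2) therefore says that $N=\Theta(0)-u$. Also $\mathrm{Im}\log\det A=\pi\Theta(0)$. Lemma 1 now gives

$$\mathrm{Im}\,\Phi_m(A)\ge\pi N(A),\qquad \mathrm{Im}\,\Phi_e(A)\ge\pi N(A).\tag{6}$$

Every backward wave thus costs a phase $\pi$ in both functions. The next lemma shows that static magnetoelectric coupling cannot increase the phase available.

**Lemma 2.** *Let $M_0$ be real, symmetric and positive definite, with diagonal blocks $\tilde\varepsilon,\tilde\mu$. Then*

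$$\mathrm{Re}\,\Phi_e(iM_0)\le2\ln\det\tilde\varepsilon,\qquad \mathrm{Re}\,\Phi_m(iM_0)\le2\ln\det\tilde\mu,$$

*with equality if $M_0$ is block diagonal.*

*Proof.* Here $V_\pm$ are the positive and negative eigenspaces of $JM_0$. They are orthogonal with respect to both $J$ and $M_0$. Writing $Z=Z_+$, the first orthogonality gives $Z_-=Z^\dagger$. The second gives

$$X^\dagger M_0X=\mathrm{diag}(K_+,K_-),\qquad X=\begin{pmatrix}Z&-Z^\dagger\\ I&I\end{pmatrix},\qquad K_\pm>0.$$

Let $P=Z+Z^\dagger$. Then $\det X=\det P$. Since $X$ maps $(c,-c)$ to $(Pc,0)$, we also have $P\tilde\varepsilon P=K_++K_-$. Minkowski's determinant inequality and the inequality of the arithmetic and geometric means give

$$(\det\tilde\varepsilon)^2(\det P)^4=[\det(K_++K_-)]^2\ge16\det K_+\det K_-=16\det M_0\,(\det P)^2 .$$

Write $Z=(P/2)^{1/2}(I+iQ)(P/2)^{1/2}$ with $Q$ Hermitian. This shows that $|\det Z|\ge\det(P/2)=(\det P)/4$. Hence $\det M_0/|\det Z|^2\le(\det\tilde\varepsilon)^2$, which is the first claim. Interchanging $e$ and $h$ replaces $Z$ by $Z^{-1}$ and gives the second.

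If $M_0$ is block diagonal, (1) gives $Z\tilde\varepsilon Z=\tilde\mu$. Then $(\det Z)^2=\det\tilde\mu/\det\tilde\varepsilon$, and both bounds are equalities. ∎

**Proof of the bound (5).** For $\mathrm{Im}\,\omega>0$ put

$$g(\omega)=\Phi_m(\omega M(\omega))-4\log\omega .$$

This function is analytic and has bounded imaginary part. Under $\omega\to-\bar\omega$ the matrix $A=\omega M$ becomes $-\bar A$, and $Z_\pm$ become $\bar Z_\pm$. Hence $g(-\bar\omega)=\overline{g(\omega)}$.

Let $v$ be the boundary value of $\mathrm{Im}\,g$, which is an odd function. By (6) and the lower semicontinuity of $N$, we have $v(\omega)\ge\pi N(\omega)\ge0$ for almost every $\omega>0$. The Poisson representation gives

$$g(iy)-g(iy')=\frac2\pi\int_0^\infty\left[\frac{\omega}{\omega^2+y^2}-\frac{\omega}{\omega^2+y'^2}\right]v(\omega)\,d\omega .\tag{7}$$

Positive scaling leaves $Z_\pm$ unchanged, so $g(iy)=\mathrm{Re}\,\Phi_m(iM(iy))$. Let $y\to0$ and $y'\to\infty$. Monotone convergence yields the exact sum rule

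$$\frac2\pi\int_0^\infty v(\omega)\,\frac{d\omega}{\omega}=\mathrm{Re}\,\Phi_m(iM_s)-\mathrm{Re}\,\Phi_m(iM_\infty).\tag{8}$$

For a positive definite matrix, taking the Schur complement minimizes the quadratic form over the eliminated variables, here $E_z$ and $H_z$. Restricting the minimization to $E_z=0$ shows that the magnetic block of $M_s$ is no larger than the transverse Schur complement of $\mu_s$. Its determinant is therefore at most $\Delta(\mu_s)$. The matrix $M_\infty$ is block diagonal, and its magnetic block has determinant exactly $\Delta(\mu_\infty)$.

By Lemma 2, the right side of (8) is at most $2\Lambda_m$. Since $v\ge\pi N$, we obtain $\int_0^\infty N\,d\omega/\omega\le\Lambda_m$. The same argument with $\Phi_e$ gives $\Lambda_e$. ∎

**Proof of the converse: an optimal multiferroic.** Let $\Lambda=\int N_0\,d\omega/\omega$. Cut each band on which $N_0=p$ into four pieces of equal logarithmic width. Assign the $i$th piece to the sets $S_i,\dots,S_{i+p-1}$, with indices taken modulo 4. Each $S_j$ then has logarithmic width $\Lambda/4$, and almost every frequency belongs to exactly $N_0(\omega)$ of the four sets.

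Merge adjacent pieces of $S_j$ into separated intervals $(a,b)$, and put

$$L_j(\omega)=\prod_{(a,b)}\frac{b^2-\omega^2}{a^2-\omega^2}.$$

The poles and zeros interlace, so $L_j$ is $1$ plus a sum of Lorentz terms of positive strength. It is negative exactly on $S_j$, and $L_j(0)=e^{\Lambda/2}$.

Take a real orthonormal basis with $Ju_j=s_ju_j$ and $s=(1,1,-1,-1)$, and set

$$M=\sum_{j=1}^4L_j\,u_ju_j^{T}.\tag{9}$$

Let the longitudinal fields be uncoupled, with $\varepsilon_{zz}=\mu_{zz}=L_1$. The medium is passive, with $C_\infty=I$ and $C_s=e^{\Lambda/2}I$, so $\Lambda_e=\Lambda_m=\Lambda$. The wave $u_j$ has $n=s_jL_j$ and carries power in the direction $s_j$. It is backward exactly on $S_j$, so $N=N_0$. ∎

Each resonance in (9) is an electromagnon with equal and perpendicular electric and magnetic dipoles, which couples to light traveling in one direction only.

**What magnetoelectric coupling can add.** Let $\mu_s$ be a scalar and $\mu_\infty=1$, so that $\Lambda_m=2\ln\mu_s$. If $N\ge p$ throughout a band $(\omega_1,\omega_2)$, the theorem gives

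$$\omega_2/\omega_1\le\mu_s^{2/p}.\tag{10}$$

For transparent bands there are three cases.

| Medium | Least nonzero $N$ | Largest $\omega_2/\omega_1$ |
|---|---|---|
| Isotropic, no magnetoelectric coupling | 4 | $\mu_s^{1/2}$ |
| Reciprocal or centrosymmetric | 2 | $\mu_s$ |
| Unrestricted | 1 | $\mu_s^{2}$ |

The first row is the scalar LST relation. It is attained by the scheme of [1] when a lossless magnetic gap lies inside the electric one.

For the second row, let $\sigma=\mathrm{diag}(I,-I)$, so that $\sigma J\sigma=-J$. Inversion symmetry gives $\sigma M\sigma=M$, and reciprocity gives $\sigma M^T\sigma=M$. In either case $\Theta$ is even in $t$, so backward waves come in pairs. The limit is attained by the isotropic chiral medium

$$\varepsilon=\mu=1+\frac{(\mu_s-1)\omega_1^2}{\omega_1^2-\omega^2},\qquad \xi=-\zeta=\frac{i(\mu_s-1)\omega_1\omega}{\omega_1^2-\omega^2}.$$

Its two indices are $1+(\mu_s-1)\omega_1/(\omega_1\mp\omega)$, and the first is negative for $\omega_1<\omega<\mu_s\omega_1$. Balanced chiral media of this kind were considered in [3]. Equation (10) shows that no reciprocal medium does better.

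The third row is attained by (9) with $N_0=1$. Exceeding the second row requires breaking both inversion and time reversal, as a multiferroic does. In this optimal medium, half of the band serves each direction. For a single direction, take $L_3=L_4=1$, and give $L_1,L_2$ adjacent bands and the static value $2\mu_s-1$. The static transverse permeability is still $\mu_s$, and the band has $\omega_2/\omega_1=2\mu_s-1$. This meets (10) to first order in $\mu_s-1$.

Equations (3) and (4) extend these limits to absorbing bands. For example, if all four waves have figure of merit at least $F>0$ throughout a band, then

$$\ln\frac{\omega_2}{\omega_1}\le\frac{\pi\Lambda_m}{8\arctan F}.$$

Equality holds for $\varepsilon=L$ and $\mu=L^{(2/\pi)\arctan F}$, where $L=(\omega_2^2-\omega^2)/(\omega_1^2-\omega^2)$.

The impedance term is what makes the bound useful for a ferroelectric. An LST relation for $\det M$ alone amounts to adding the sum rules for $\Phi_e$ and $\Phi_m$, which gives the mean $(\Lambda_e+\Lambda_m)/2$ in place of the minimum. For the illustrative values $\varepsilon_s/\varepsilon_\infty=10$ and $\mu_s=1.001$, the mean is $2.3$ and the minimum is $0.002$. Such a crystal can offer at most about 2 GHz of transparent negative index bandwidth near 1 THz, however its spins are coupled to the lattice.

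The theorem concerns uniform plane waves in an insulator with a local bianisotropic response. It does not restrict the negative refraction of forward waves in hyperbolic crystals, or effects that require stronger spatial dispersion. The optimal media above are models, and we do not claim that a known compound realizes them.

## Conclusion

The negative index bandwidth of a passive multiferroic is limited by its static permeability, whatever the strength of its polar modes and its magnetoelectric coupling. Compared with overlapping electric and magnetic gaps in an isotropic medium, reciprocal coupling can at most double the logarithmic bandwidth, and nonreciprocal coupling can at most quadruple it. Both factors are attained. A measurement of the static magnetic susceptibility can therefore rule out a candidate crystal as a broadband NIM before any far infrared spectrum is taken.
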